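\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\coker}{coker}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
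\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fg}{\mathfrak g}
\let\ge\geqslant
\let\le\leqslant

\begin{document}

\title{Tate--Shafarevich groups in non-commutative towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Iwasawa's growth formula does not extend to non-abelian $p$-adic Lie groups. We construct two-dimensional Lie towers of number fields, with infinitely many primes allowed to ramify, in which the Selmer group of an elliptic curve is cotorsion with $\mu=0$, and yet its Tate--Shafarevich group grows at an essentially arbitrary rate. The same is done for relative class numbers. For Iwasawa modules, the formula fails over every non-abelian uniform pro-$p$ group, $p$ odd.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

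Let $E$ be an elliptic curve over a number field $K$, and $K_\infty/K$ a Galois extension whose group is a $p$-adic Lie group of dimension $d$. The question considered here is whether the Tate--Shafarevich groups of $E$ over the layers $K_n$ obey a formula of Iwasawa type,
\begin{equation}\label{iwa}
  \ord_p|\Sha(E/K_n)[p^\infty]| = \mu\,[K_n:K]+O(np^{(d-1)n}).
\end{equation}

For class numbers, such a formula is due to Iwasawa \cite{Iwa} in $\Z_p$-extensions and to Cuoco and Monsky \cite{CM} in $\Z_p^d$-extensions. Mazur \cite{Maz} carried Iwasawa's argument over to elliptic curves with ordinary reduction. In all these cases the formula comes from a theorem on finitely generated torsion modules over the Iwasawa algebra.

There is evidence for it in non-abelian towers as well. Perbet \cite{Per} proved a formula for the quotient of the class group of $K_n$ by $p^n$th powers. Metabelian towers have been studied by Lei \cite{Lei}, Liang and Lim \cite{LL}, and Delbourgo and Lei \cite{DL}. Using their analysis of local invariants under isogeny \cite{DD1}, T.~and V.~Dokchitser \cite{DD2} showed that the \emph{quotient} of the orders of $\Sha$ for two isogenous curves has a main term as in \eqref{iwa}, with $\mu\in\Q$, provided that the ranks grow slowly.

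Our first result is that there is no such law for a single curve, even if its Selmer group is as well behaved as possible. Let $p$ be odd and
$$
  G=H\rtimes\Gamma,\qquad H=\Z_p,\qquad \Gamma=1+p\Z_p,
$$
with $\Gamma$ acting by multiplication. This is the group of the false Tate curve extension over $\Q(\mu_p)$. By a \emph{$G$-tower} we mean a Galois extension $K_\infty/K$ with group $G$ in which $H$ fixes the cyclotomic $\Z_p$-extension. Its layer $K_n$ is the fixed field of $G_n=p^nH\rtimes\Gamma^{p^n}$, and has degree $p^{2n}$. Choose \emph{any} sequence of integers $0=b_0\le b_1\le b_2\le\cdots$, and put
$$
  e_n=(n+1)(p^n-1)+\sum_{m=1}^n(p^m-p^{m-1})\,b_{m-1}.
$$

\begin{theorem}\label{isha}
Let $K$ be an imaginary quadratic field, $E/K$ an elliptic curve with complex multiplication by $\mathcal O_K$, and $p\ge5$ a prime that splits in $K$. Suppose $\Sel_p(E/K)=0$, and that at both primes above $p$ the curve has good reduction with $p\nmid|\tilde E(\F_p)|$. Then there is a $G$-tower $K_\infty/K$ such that
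\begin{enumerate}
\item the dual of $\Sel_{p^\infty}(E/K_\infty)$ is free of rank $2$ over $\Z_p[[H]]$;
\item $E(K_n)$ is finite for every $n$;
\item $|\Sha(E/K_n)[p^\infty]|=p^{2e_n}$ for every $n$.
\end{enumerate}
\end{theorem}

\noindent
For example, this applies to $y^2=x^3-x$ over $\Q(i)$ and every $p\equiv1\bmod4$ (Example \ref{congruent}). By (1), the dual Selmer group is a finitely generated torsion $\Z_p[[G]]$-module with $\mu$-invariant $0$, and it lies in the category $\mathfrak M_H(G)$ of \cite{CFKSV}. Nevertheless, as the table shows, every real number $\mu\ge 0$ occurs in \eqref{iwa}, and the left-hand side can also outgrow any given sequence.

\medskip
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|}
\hline
$b_m$ for $m\ge1$ & $\ord_p|\Sha(E/K_n)[p^\infty]|$\\
\hline
$0$ & $2(n+1)(p^n-1)$\\
$m^2$ & $2n^2p^n+O(np^n)$\\
$\lfloor cp^m\rfloor$, with $c>0$ real & $\frac{2c}{p+1}\,[K_n:K]+O(np^n)$\\
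arbitrary & at least $b_{n-1}$\\
\hline
\multicolumn{2}{c}{Table 1. Growth of $\Sha$ in towers with $\mu$-invariant $0$}
\end{tabular}
\end{center}
\medskip

The same proof works for class numbers:

\begin{theorem}\label{iclass}
Let $F$ be an imaginary quadratic field, and $p$ an odd prime that is inert in $F$ and does not divide its class number. Then there is a totally real $G$-tower $K_\infty/\Q$ such that $\varprojlim\Cl(FK_n)[p^\infty]^-$ is free of rank $1$ over $\Z_p[[H]]$, and the relative class numbers satisfy
$$
  \ord_p h^-(FK_n)=e_n\qquad\text{for every }n.
$$
\end{theorem}

Finally, the phenomenon has nothing to do with this particular group:

\begin{theorem}\label{igroup}
Let $p$ be odd, $U$ a non-abelian uniform pro-$p$ group, and $U_n=U^{p^n}$. For every sequence of integers $r_1,r_2,\ldots$ there is a finitely generated torsion $\Z_p[[U]]$-module $M$ without $p$-torsion, such that
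$$
  \ord_p|M_{U_n}[p^\infty]|\ge r_n\qquad\text{for every }n\ge1.
$$
\end{theorem}

\noindent
For $G$ there is also a very simple explicit module, free of rank $1$ over $\Z_p[[H]]$, whose coinvariants are finite of order about $p^{[G:G_n]/(p+1)}$ (Example \ref{explicit}).

We stress what is \emph{not} proved. The construction allows new primes to ramify in every layer, so Theorems \ref{isha} and \ref{iclass} do not decide whether \eqref{iwa} holds when only finitely many primes ramify. Nor do we treat curves without complex multiplication. What Theorem \ref{igroup} and Example \ref{explicit} show for finitely ramified towers is that a growth formula cannot be deduced from module theory alone. This also applies to estimates $O(np^{(d-1)n})$ for modules that are finitely generated over $\Z_p[[H]]$, the setting of \cite{Lei} and \cite{LL}.

Several ideas in the proof are borrowed. Building a $p$-adic representation by allowing more ramification at each step goes back to Ramakrishna \cite{Ram}. Silent primes, at which ramification does not affect the residual Selmer group, are used by Mazur and Rubin \cite{MR}, and freeness over $\Z_p[[H]]$ is a form of Kida's formula (cf.\ \cite{HV}). To control a Selmer group to high $p$-adic precision we prescribe its top order differences on a cube of twists, and then average. This is the strategy of Smith \cite{Smi}; see also Koymans and Pagano \cite{KP}, and the horizontal measures of Kriz and Nordentoft \cite{KN}. The finiteness of $\Sha$ has recently been announced (see \cite{Geh} \S1), but we do not use it.

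\par\medskip\noindent
{\bf 1.1. Notation.}
The prime $p$ is always odd. We use the following notation:

\smallskip
\begin{tabular}{ll}
$\gamma$ & a topological generator of $\Gamma$, specified in \S\ref{s:selmer}\\
$R_n$ & the group ring $\Z_p[H/p^nH]$, with group elements $[a]$\\
$h(\zeta)$ & the image of $h\in R_n$ under $[a]\mapsto\zeta^a$, for $\zeta^{p^n}=1$\\
${}^\gamma u$ & the result of applying the automorphism $\gamma$ to $u$\\
$G_L$ & the absolute Galois group of a field $L$\\
$K_\Sigma$ & the maximal extension of $K$ unramified outside $\Sigma\cup\infty$\\
$K^c$ & the cyclotomic $\Z_p$-extension of $K$\\
$\kappa$ & the pro-$p$ part $G_K\to\Gamma$ of the cyclotomic character.
\end{tabular}

\par\medskip\noindent
{\bf 1.2. Layout.}
In \S\ref{s:meta} we compute with cyclic modules over $\Z_p[[G]]$, and \S\ref{s:group} contains the proof of Theorem \ref{igroup}. In \S\ref{s:selmer} we show that the Selmer group in a tower is described by one unit of a group ring, its multiplier. Its first order variation under twisting is determined in \S\ref{s:vary}, and the tower is built in \S\ref{s:tower}. Theorems \ref{isha} and \ref{iclass} are deduced in \S\ref{s:final}. Appendix \ref{s:cube} has the combinatorial lemma used in \S\ref{s:tower}.

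\section{Cyclic modules for $\Z_p\rtimes\Z_p$}\label{s:meta}

\begin{lemma}\label{det}
Let $h\in R_n^\times$. Multiplication by $h\gamma-1$ on $\Z_p[G/G_n]$, on either side, has determinant
$$
  \pm\prod_{\zeta^{p^n}=1}\Bigl(\,\prod_{i=0}^{p^n-1}h(\zeta^{\gamma^i})-1\Bigr).
$$
\end{lemma}

\begin{proof}
Multiplication by $h\gamma$ permutes the $p^n$ summands $R_n\gamma^i$ cyclically. So the determinant is, up to sign, that of $(h\gamma)^{p^n}-1=\prod_i{}^{\gamma^i}h-1$ on $R_n$.
\end{proof}

If $\zeta$ has order $p^m$ with $1\le m\le n$, then $\zeta^{\gamma^i}$ runs through the coset $\zeta\mu_{p^{m-1}}$, taking each value $p^{n-m+1}$ times. This leads to a great deal of cancellation.

\begin{example}\label{explicit}
Let $h=1-p[1]$ and $M=\Z_p[[G]]/\Z_p[[G]](h\gamma-1)$. This module is free of rank $1$ over $\Z_p[[H]]$. For $\zeta$ of order $p^m>1$ the inner product in Lemma \ref{det} is
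$$
  \bigl(1-(p\zeta)^{p^{m-1}}\bigr)^{p^{n-m+1}},
$$
so $\zeta$ contributes $p^{m-1}+n-m+1$ to the valuation of the determinant. The contribution of $\zeta=1$ is $n+1$. Hence $M_{G_n}$ is finite, and
$$
  \ord_p|M_{G_n}|=\frac{p^{2n}-1}{p+1}+\frac{p^{n+1}-1}{p-1}.
$$
\end{example}

\begin{definition}\label{type}
For $g=\sum g_a[a]\in R_n$ and $\zeta$ of order $p^m$ with $1\le m\le n$, put
$$
  t_g(\zeta)=\sum_{a\in p^{m-1}H/p^nH}g_a\,\zeta^a.
$$
This only depends on the image of $g$ in $R_m$. We say that $h\in R_n^\times$ has \emph{type} $(b_0,\ldots,b_n)$ if $h=[a]\exp(pg)$ for some $a\in H/p^nH$ and $g\in R_n$ with
$$
  \ord_p g(1)=b_0,\qquad \ord_p g_0=b_n,\qquad \ord_p t_g(\zeta)=b_{m-1}
$$
for all $1\le m\le n$ and all $\zeta$ of order $p^m$.
\end{definition}

\begin{proposition}\label{order}
If $h\in R_n^\times$ has type $(b_0,\ldots,b_n)$, then the determinant of $h\gamma-1$ on $\Z_p[G/G_n]$ has valuation $e_n+n+1$.
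\end{proposition}

\begin{proof}
The factor $[a]$ does not affect the inner product in Lemma \ref{det}, since $\sum_{i<p^n}\gamma^i\equiv0\bmod p^n$. If $\zeta$ has order $p^m>1$, then $\sum_{i<p^n}\zeta^{\gamma^ia}$ is $p^n\zeta^a$ when $p^{m-1}|a$, and $0$ otherwise. So the inner product is $\exp(p^{n+1}t_g(\zeta))$, and $\zeta$ contributes $n+1+b_{m-1}$. Similarly $\zeta=1$ contributes $n+1$, as $b_0=0$.
\end{proof}

\begin{lemma}\label{target}
Suppose $h\in R_{n-1}^\times$ has type $(b_0,\ldots,b_{n-1})$, and write $z=[p^{n-1}]\in R_n$. There is a lift $h^*\in R_n$ of $h$ such that every lift $h'$ of $h$ with
$$
  h'\equiv z^ih^*\bmod p^{b_n+2}\qquad\text{for some }i
$$
has type $(b_0,\ldots,b_n)$.
\end{lemma}

\begin{proof}
Write $h=[a]\exp(pg)$. Choose a lift $g^*$ of $g$ whose part supported on $p^{n-1}H/p^nH$ is $p^{b_n}[0]+(g_0-p^{b_n})[p^{n-1}]$. For $\zeta$ of order $p^n$,
$$
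  t_{g^*}(\zeta)=g_0\,\zeta^{p^{n-1}}+p^{b_n}(1-\zeta^{p^{n-1}}).
$$
This has valuation $b_{n-1}$, because $b_n\ge b_{n-1}=\ord_p g_0$. Lift $a$ arbitrarily, and set $h^*=[a]\exp(pg^*)$. Then $h'=z^i[a]\exp(pg')$, where $g'$ lifts $g$ and $g'\equiv g^*\bmod p^{b_n+1}$. So $g'$ satisfies all the conditions of Definition \ref{type}.
\end{proof}

\section{Arbitrary non-abelian groups}\label{s:group}

This section is independent of the rest of the paper. For uniform groups and their Lie lattices, see \cite{DDMS} Ch.~4 and 9.

\begin{proof}[Proof of Theorem \ref{igroup}]
We may assume that all $r_n\ge0$. Let $\fg$ be the Lie lattice of $U$. Choose non-commuting $Y,Z\in\fg$ that are independent modulo $p$, and write $[Y,Z]=p^eW$ with $W\notin p\fg$. Exchanging $Y$ and $Z$ if necessary, we may assume that $Y$ and $W$ are independent modulo $p$. Put $a=\exp Y$ and $x_i=\exp(p^iZ)$. By the Campbell--Hausdorff formula, there is $i_0$ such that
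\begin{equation}\label{comm}
  a^{p^j}x_i\,a^{-p^j}x_i^{-1}\equiv\exp(p^{i+j+e}W)\mod U_{i+j+e+1}
  \qquad(i,j\ge i_0).
\end{equation}

Let $f=\sum_{i\ge i_0}c_ix_i$, where $c_i\in\Z_p$ tend to $0$, and let $M$ be the left $\Z_p[[U]]$-module with generators $m_1,m_2$ and relations
$$
  (a-1)m_1=0,\qquad (a-1)m_2=fm_1.
$$
It is an extension of $\Z_p[[U/a^{\Z_p}]]$ by itself, so it is a torsion module without $p$-torsion.

Fix $n\ge1$. Write $\bar U=U/U_n$, let $A\subset\bar U$ be the subgroup of order $p^n$ generated by $a$, and $P=\Z_p[\bar U/A]$. For $x\in\Z_p[\bar U]$ let $T_x$ be the $\bar U$-endomorphism of $P$ that sends the trivial coset $[A]$ to $\sum_{\alpha\in A}\alpha x[A]$. The left annihilator of $a-1$ in $\Z_p[\bar U]$ is generated by $\sum_{\alpha\in A}\alpha$. Hence the submodule of $M_{U_n}$ generated by $m_1$ is $\coker T_f$.

The subgroup $C=U_{n-1}/U_n\cong\fg/p\fg$ is central in $\bar U$. Pick a character $\eta$ of $C$ that is trivial on $\exp(p^{n-1}Y)$ but not on $c=\exp(p^{n-1}W)$. As $P$ is free over $\Z_p[C/C\cap A]$, its quotient $P_\eta=P\otimes_{\Z_p[C],\eta}\Z_p[\mu_p]$ is non-zero and torsion-free. Put $i_1=i_0+e+1$. If $i_0\le i\le n-i_1$, then by \eqref{comm} some element of $A$ conjugates $x_i$ to $cx_i$. Therefore $T_{x_i}=cT_{x_i}$, and $T_{x_i}$ vanishes on $P_\eta$.

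Now choose $c_{i_0},c_{i_0+1},\ldots$ successively, with $\ord_p c_i\ge r_n$ for all $n<i+i_1$. By the last paragraph, $T_f$ is then divisible by $p^{r_n}$ on $P_\eta$. We can also arrange that $\det T_f\ne0$ for every $n$. Indeed, for $n\ge i_0$,
$$
  T_f=\sum_{i<n}c_iT_{x_i}+p^n\sum_{i\ge n}c_i .
$$
So it suffices to take $c_n$ outside a finite set, and all later $c_i$ small enough. For $n<i_0$ the map $T_f$ is the scalar $p^n\sum c_i$, which is non-zero by the case $n=i_0$. Thus $\coker T_f$ is a finite subgroup of $M_{U_n}$ that surjects onto $P_\eta/p^{r_n}P_\eta$.
\end{proof}

\begin{remark}
Take for $U$ a principal congruence subgroup of $\mathrm{SL}_2(\Z_p)$, and view $M$ as a module for $U\times\Z_p\subset\mathrm{GL}_2(\Z_p)$ with the scalars acting trivially. This shows that for $\mathrm{GL}_2$ even pseudo-null modules can have arbitrarily fast growth.
\end{remark}

\section{Selmer groups and multipliers}\label{s:selmer}

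In \S\ref{s:selmer}--\S\ref{s:final} we prove Theorems \ref{isha} and \ref{iclass} together.

\begin{notation}
We consider two cases.
\begin{itemize}
\item[(E)] $K$ and $E$ are as in Theorem \ref{isha}, and $p=\fp\bar\fp$. We let $T$ be the $\fp$-adic Tate module of $E$, and $\fq=\bar\fp$.
\item[(C)] $K=\Q$ and $F$ is as in Theorem \ref{iclass}. We let $T$ be $\Z_p$ twisted by the quadratic character of $F$, and $\fq=p$.
\end{itemize}
In both cases $K$ has class number $1$, $K_\fq=\Q_p$, and $T$ has rank $1$ and is unramified at $\fq$. Write $\varphi,\varphi'$ for the characters of $G_K$ on $T$ and on $\Hom(T,\Z_p(1))$, and $\bar\varphi,\bar\varphi'$ for their reductions modulo $p$. Let $\Sigma_0$ consist of the primes above $p$ and those where $T$ is ramified.
\end{notation}

\begin{lemma}\label{basic}
\leavevmode
\begin{enumerate}
\item Both $\bar\varphi$ and $\bar\varphi'$ are non-trivial on $G_{K_v}$ for every $v\in\Sigma_0$.
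\item We have $\bar\varphi\ne\bar\varphi'$, and $\bar\varphi$ is non-trivial on $G_{K(\mu_p)}$.
\item There is a prime $\fl\notin\Sigma_0$ with
$$
  \varphi(\Frob_\fl)\equiv1,\qquad\varphi'(\Frob_\fl)\equiv N\fl\equiv1+p\mod p^2.
$$
\item In case {\rm(E)}, let $L/K$ be a finite Galois $p$-extension. The image of the Kummer map in $H^1(L_w,E[\fp^k])$ is everything for $w|\fp$, and $0$ for $w|\bar\fp$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) At $v|p$ one of the two characters is ramified. The other is non-trivial because $p\nmid|\tilde E(\F_p)|$, respectively because $p$ is inert in $F$. At the remaining primes of $\Sigma_0$, inertia acts through a non-trivial group of roots of unity of order prime to $p$.

(2) The character $\bar\varphi\ne1$ is unramified at $\fq$, whereas $\bar\varphi'$ is ramified and $K(\mu_p)/K$ is totally ramified there.

(3) The inertia group at $\fq$ has an element with $\varphi=1$ and $\varphi'=1+p$. Apply the Chebotarev theorem.

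(4) Let $\pi$ generate $\fp^k$. For the isogeny $\pi:E\to E$ the Tamagawa numbers cancel, so by \cite{DD1} Lemma 4.2,
\begin{equation}\label{schaefer}
  |E(L_w)/\pi E(L_w)|=|E(L_w)[\pi]|\cdot|\pi|_w^{-1}
\end{equation}
for every finite $w$. If $w|p$, then $E(L_w)[\pi]=0$ and $|H^1(L_w,E[\pi])|=|p^k|_w^{-1}$, by (1) and the local Euler characteristic formula.
\end{proof}

We fix such a prime $\fl$, and take $\gamma=\kappa(\Frob_\fl)=N\fl$. Note that $\fl$ is inert in $K^c$, and $\fq$ is totally ramified.

\begin{definition}
A prime $v\notin\Sigma_0$ is \emph{silent} if $Nv\equiv1\bmod p$ and $\bar\varphi(\Frob_v)\ne1$. The letter $\Sigma$ always denotes the union of $\Sigma_0\cup\{\fl\}$ and a finite set of silent primes. A \emph{$p$-module} is a finite abelian $p$-group with a Galois action that factors through a $p$-group. If $L$ is $K$ or $K^c$ and $N$ is a $p$-module for $\Gal(K_\Sigma/L)$, set
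$$
  S(L,N)=\ker\bigl(H^1(K_\Sigma/L,T\otimes N)\longrightarrow H^1(L_\fq,T\otimes N)\bigr).
$$
\end{definition}

All composition factors of $T\otimes N$ are $T/p$. So its local $H^0$ and $H^2$ vanish at all primes of $\Sigma$ except $\fl$, and the local $H^1$ vanishes too if the prime is not above $p$. In particular, $S(L,N)$ does not change when $\Sigma$ is enlarged.

\begin{lemma}\label{exact}
\leavevmode
\begin{enumerate}
\item If $N$ is unramified at $\fl$, the residue map at $\fl$ gives an isomorphism $S(K^c,N)\cong T(-1)\otimes N$.
\item The functor $N\mapsto S(K^c,N)$ is exact.
\item If $N$ is a $p$-module for $\Gal(K_\Sigma/K)$, then $S(K,N)=S(K^c,N)^\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\Sigma'=\Sigma\setminus\{\fl\}$. The kernel of
$$
  H^1(K_{\Sigma'}/K,T/p)\longrightarrow H^1(K_\fq,T/p)
$$
is $\Sel_\fp(E/K)$ in case (E), and embeds in $\Hom(\Cl(F),\Z/p)$ in case (C). So it is zero. The target has dimension $1$, and globally $\dim H^1-\dim H^2=1$ by Tate's Euler characteristic formula. Hence the map is bijective and $H^2(K_{\Sigma'}/K,T/p)=0$. By d\'evissage and Shapiro's lemma, both statements hold over the layers of $K^c$. Therefore they hold over $K^c$, and then for $T\otimes N$ whenever $N$ is unramified at $\fl$.

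Let $k$ be the residue field of $K^c$ at $\fl$. The group $G_k$ has order prime to $p$, so it acts trivially on $T(-1)\otimes N$ and has no higher cohomology. For $N$ unramified at $\fl$, the localisation sequence now shows that $H^2(K_\Sigma/K^c,T\otimes N)=0$, and that
$$
  0\to H^1(K_{\Sigma'}/K^c,T\otimes N)\to H^1(K_\Sigma/K^c,T\otimes N)\to T(-1)\otimes N\to0
$$
is exact. This proves (1). By d\'evissage, the source and the target of the map that defines $S(K^c,N)$ are exact functors on all $p$-modules, and the map is surjective. So (2) follows from the snake lemma. Finally, (3) is inflation-restriction, as $T\otimes N$ has no invariants over $K^c_\fq$.
\end{proof}

Let $B$ be a finite abelian $p$-group with a continuous action of $\Gamma$, and let $\rho:\Gal(K_\Sigma/K)\to B$ be a cocycle. Thus $(\rho,\kappa)$ is a homomorphism to $B\rtimes\Gamma$. Finite $\Z_p[B]$-modules become $p$-modules over $K^c$, and finite $\Z_p[[B\rtimes\Gamma]]$-modules become $p$-modules over $K$.

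By Lemma \ref{exact} we can choose
$$
  \xi\in\mathcal S=\varprojlim\nolimits_k S(K^c,\Z/p^k[B])
$$
with non-zero image in $S(K^c,\F_p)\cong\F_p$. For an element $x$ of a finite $\Z_p[B]$-module $N$, let $\iota(x)\in S(K^c,N)$ be the image of $\xi$ under the map $\Z_p[B]\to N$ that sends $1$ to $x$. Then $\iota$ is a morphism of exact functors which is bijective for $N=\F_p$, so
$$
  \iota:N\overset{\sim}{\longrightarrow}S(K^c,N)
$$
for all $N$. In particular, $\mathcal S$ is a free $\Z_p[B]$-module with basis $\xi$. The action of $\Gamma$ on $\Z_p[B]$ gives a semilinear action on $\mathcal S$.

\begin{definition}
The unit $h\in\Z_p[B]^\times$ with $\gamma\xi=h\xi$ is a \emph{multiplier} of $\rho$.
\end{definition}

\begin{proposition}\label{mult}
\leavevmode
\begin{enumerate}
\item If $N$ is a finite $\Z_p[[B\rtimes\Gamma]]$-module, then $\gamma\,\iota(x)=\iota(h\gamma x)$. Hence $S(K,N)\cong\ker(h\gamma-1:N\to N)$.
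\item Replacing $\xi$ by $u\xi$ replaces $h$ by $h\cdot{}^\gamma u/u$.
\item Let $B\to B'$ be a $\Gamma$-equivariant surjection, and $\rho'$ the image of $\rho$. Then multipliers of $\rho$ map to multipliers of $\rho'$, and all multipliers of $\rho'$ arise in this way.
\item Suppose $\Gamma$ acts trivially on $B$, and $\rho$ vanishes on $G_{K_\fl}$. Then the only multiplier of $\rho$ is the scalar $h_0=\varphi'(\Frob_\fl)^{-1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Conjugation by $\gamma$ takes the map $1\mapsto x$ to the map $1\mapsto\gamma x$, which gives (1). Part (2) is clear. For (3), bases of $\mathcal S$ map onto bases of the corresponding module for $B'$, since units lift. For (4), use Lemma \ref{exact}(1) and compute the action of $\gamma$ as that of $\Frob_\fl$.
\end{proof}

\section{First order variation}\label{s:vary}

\begin{definition}
A cocycle $\chi:G_K\to\Z_p(\kappa)=H$ is \emph{admissible} if it factors through $\Gal(K_\Sigma/K)$ for some $\Sigma$, and maps the inertia group at $\fl$ onto $H$. A character $\psi:G_K\to\Z/p$ is \emph{silent} if it is ramified only at silent primes, and vanishes on $G_{K_\fl}$.
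\end{definition}

In this section we fix $n\ge1$, an admissible $\chi$, and linearly independent silent characters $\psi_1,\ldots,\psi_j$. Put
$$
  \Delta=(\Z/p)^j,\qquad B=H/p^nH\times\Delta,\qquad\rho=(\chi,\psi_1,\ldots,\psi_j).
$$
The map $G_K\to B\rtimes\Gamma$ is surjective, since $G_{K_\fl}$ maps onto $H/p^nH\rtimes\Gamma$. Write $A=\F_p[B]$, and let $\fa$ be the kernel of $A\to\F_p[\Delta]$. In the group ring of $B\times\Z/p$ we write $1+y$ for the standard generator of the second factor. Note that $py\in(y^2)$.

\begin{theorem}\label{vary}
Let $h$ be a multiplier of $\rho$, and $D\in\fa$. There is a silent character $\psi$, independent of $\psi_1,\ldots,\psi_j$, and a multiplier $h'$ of $(\rho,\psi)$ with
$$
  h'\equiv h+yD\mod y^2.
$$
\end{theorem}

\begin{proof}
\emph{Step 1: reformulation.}
Let $h$ come from $\xi$. For a silent $\psi\ne0$, lift $\xi$ to a basis $\xi'$ for $(\rho,\psi)$, and write its multiplier as $h(1+y\delta)$ modulo $y^2$, with $\delta\in A$. By Proposition \ref{mult}(3) and (4), $\delta\in\fa$. By \ref{mult}(2), changing the lift changes $\delta$ by an arbitrary element of $(\gamma-1)A$. So we get a well-defined class
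$$
  \delta(\psi)\in\fa/(\gamma-1)A,
$$
and we put $\delta(0)=0$. The map $\delta$ is linear. Indeed, if $\psi'_1,\ldots,\psi'_r$ are independent silent characters, then a lift of $\xi$ for $(\rho,\psi'_1,\ldots,\psi'_r)$ has multiplier $h(1+\sum y_i\delta_i)$ to first order, and \ref{mult}(3) gives $\delta(\sum c_i\psi'_i)=\sum c_i\delta_i$.

It is enough to find a space $\Psi$ of silent characters of dimension greater than $\dim A$, meeting the span of $\psi_1,\ldots,\psi_j$ trivially, on which $\delta$ is surjective. For then $\delta(\psi)=h^{-1}D$ has a non-zero solution. Since $\dim A_\Gamma=\dim A^\Gamma$, the target has dimension
\begin{equation}\label{dimtarget}
  \dim\fa/(\gamma-1)A=\dim A^\Gamma-|\Delta|.
\end{equation}

\emph{Step 2: two Selmer classes.}
Let $N$ be $A$, with $\gamma$ acting by $u\mapsto h^{-1}\cdot{}^\gamma u$. This operator has $p$-power order, as $h$ is $1$ modulo the maximal ideal. So $N$ is a $\Z_p[[B\rtimes\Gamma]]$-module, and $S(K,N)\cong A^\Gamma$ by \ref{mult}(1). Put $V=T\otimes N$, and let $x$ be a cocycle that represents the class corresponding to $1\in A^\Gamma$.

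Let $V^*=\Hom(V,\mu_p)$. The dual Selmer group $S'$ consists of the classes in $H^1(K_\Sigma/K,V^*)$ that vanish at all primes of $\Sigma$ other than $\fq$. In Wiles' formula (\cite{NSW} Thm.~8.7.9) the terms at $\infty$ and above $p$ add up to zero: in case (E) they are $-\dim V$ at $\infty$, $\dim V$ at $\fp$ and $0$ at $\fq$, and in case (C) they all vanish. Only the term at $\fl$ remains, and
$$
  \dim S(K,N)-\dim S'=\dim H^0(K_\fl,V^*)\le|\Delta|.
$$
The inequality holds because inertia at $\fl$ maps onto $H/p^nH$, and $V^*$ is free of rank $|\Delta|$ over $\F_p[H/p^nH]$. Thus
\begin{equation}\label{dimdual}
  \dim S'\ge\dim A^\Gamma-|\Delta|.
\end{equation}

If $x'$ represents a class in $S'$, then $x\cup x'$ is trivial in $H^2(K_v,\mu_p)$ for every $v$, and hence in $H^2(K,\mu_p)$. So there is a cochain $w$ on $G_K$ with $dw=x\cup x'$. Writing $\mu_p$ additively,
\begin{equation}\label{heis}
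  w(\sigma\tau)=w(\sigma)+\sigma w(\tau)-\langle x(\sigma),\sigma x'(\tau)\rangle.
\end{equation}
We choose $x'$ and $w$ for a basis of $S'$, and extend linearly.

Let $L$ be the field cut out by $N$, $\bar\varphi$ and $\bar\varphi'$; it contains $\mu_p$. We claim that for every $x'\ne0$ there is a commutator $\tau$ in $G_L$ with
\begin{equation}\label{tau}
  x(\tau)=0,\qquad x'(\tau)=0,\qquad w(\tau)\ne0.
\end{equation}
The group $\Gal(L/K)$ is the product of a $p$-group and an abelian group of order prime to $p$, which acts on $V$ and $V^*$ by the distinct non-trivial characters $\bar\varphi$ and $\bar\varphi'$. So restriction to $G_L$ is injective on $H^1(K,V^*)$ and on $H^1(K,T/p)$, and the image of the homomorphism $(x,x'):G_L\to V\oplus V^*$ is the direct sum of $x(G_L)$ and $x'(G_L)$. The second summand is non-zero. The first is a Galois submodule, and hence an $A$-submodule, of $V$. It surjects onto $T/p$, because $x$ has non-zero image in $S(K,\F_p)$. So $x(G_L)=V$. Now pick $\sigma_1,\sigma_2\in G_L$ with
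$$
  x'(\sigma_1)=0,\qquad\langle x(\sigma_1),x'(\sigma_2)\rangle\ne0,
$$
and define $\tau$ by $\sigma_1\sigma_2=\sigma_2\sigma_1\tau$. Then $x$ and $x'$ vanish at $\tau$, and \eqref{heis} gives $w(\tau)=-\langle x(\sigma_1),x'(\sigma_2)\rangle$. This proves the claim.

\emph{Step 3: the auxiliary primes.}
Let $L'\supset L$ be a finite Galois extension of $K$ such that $x$ and all the $x'$ and $w$ are functions on $\Gal(L'/K)$. Let $\Sigma_1$ be the union of $\Sigma$ and the primes that ramify in $L'$. Let $L''$ be obtained from $K(\mu_p)$ by adjoining the $p$th roots of all $\Sigma_1$-units of $K$.

Suppose $v\notin\Sigma_1$ is silent and splits completely in $L''$, and choose a decomposition group $G_{K_v}$. As $K$ has class number $1$, class field theory gives a character $\psi_v:G_K\to\Z/p$ that is ramified exactly at $v$, and vanishes on $G_{K_{v'}}$ for all $v'\in\Sigma_1$. On $G_{K_v}$ we have $x=du_v$ for a unique $u_v\in V$, and
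$$
  c_v(x')=w-u_v\cup x'
$$
is an unramified homomorphism $G_{K_v}\to\mu_p$, linear in $x'$. If $\Frob_v$ agrees with $\sigma\in G_K$ on $L'$, then the value of $c_v(x')$ at $\Frob_v$ is
\begin{equation}\label{value}
  w(\sigma)-\langle(\sigma-1)^{-1}x(\sigma),x'(\sigma)\rangle.
\end{equation}

By Lemma \ref{basic}(2) there is $\sigma\in G_{K(\mu_p)}$ with $\bar\varphi(\sigma)\ne1$. Replacing it by $\sigma^p$, we may assume that it fixes $L''$. Given $x'\ne0$, the commutator $\tau$ of \eqref{tau} fixes both $L$ and $L''$, and replacing $\sigma$ by $\sigma\tau$ changes \eqref{value} by $w(\tau)\ne0$. So, by the Chebotarev theorem, there are infinitely many $v$ as above with $c_v(x')\ne0$.

Choose a set $Q$ of more than $\dim A$ such primes, together with their decomposition groups, so that for every $x'\ne0$ some $v\in Q$ has $c_v(x')\ne0$. Let $\Psi$ be spanned by the $\psi_v$ for $v\in Q$. Its non-zero elements are silent characters that ramify outside $\Sigma$. Consider the pairing
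$$
  \Psi\times S'\longrightarrow\tfrac1p\Z/\Z,\qquad
  \lambda(\psi,x')=\sum_{v\in Q}\inv_v(\psi\cup c_v(x')).
$$
The term at $v$ is non-zero precisely when $\psi$ is ramified at $v$ and $c_v(x')\ne0$. So $\lambda$ has trivial kernel on the right.

\emph{Step 4: reciprocity.}
We show that $\lambda(\psi,x')=0$ whenever $\delta(\psi)=0$. It then follows that $\delta$ has rank at least $\dim S'$ on $\Psi$, so it is surjective by \eqref{dimtarget} and \eqref{dimdual}.

Suppose $\psi\ne0$ and $\delta(\psi)=0$. Then some lift $\xi'$ has multiplier $h$ modulo $y^2$. By \ref{mult}(1), the class of $x$ lifts to $S(K,N[y]/y^2)$. Represent the lift by a cocycle $x+y\epsilon$ on $\Gal(K_{\Sigma\cup Q}/K)$. The cocycle condition says that $d\epsilon=-\psi\cup x$. Hence
$$
  \theta=\psi\cup w-\epsilon\cup x'
$$
is a $2$-cocycle with values in $\mu_p$. Its local invariants are as follows.
\begin{itemize}
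\item If $v\notin\Sigma_1\cup Q$ is finite, then $\theta$ is inflated from the unramified quotient of $G_{K_v}$, so $\inv_v\theta=0$. The invariant at $\infty$ is $0$ as $p$ is odd.
\item If $v\in\Sigma_1$, then $\psi$ vanishes on $G_{K_v}$, so $\epsilon$ is a cocycle there and $\theta=-\epsilon\cup x'$. For $v=\fq$ the class of $\epsilon$ is trivial. For the other $v\in\Sigma$ the class of $x'$ is trivial. For $v\notin\Sigma$ both are unramified. So $\inv_v\theta=0$.
\item If $v\in Q$, then $x+y\epsilon$ is the coboundary of some $u_v+yu'$ on $G_{K_v}$, because $v$ is silent. Thus $\epsilon=du'+\psi\cup u_v$, and
$$
  \theta=\psi\cup c_v(x')-d(u'\cup x').
$$
\end{itemize}
The invariants of $\theta$ sum to zero, so $\lambda(\psi,x')=0$.
\end{proof}

\section{Construction of the tower}\label{s:tower}

\begin{lemma}\label{lift}
Admissible cocycles exist. Every silent character lifts to a cocycle $G_K\to\Z_p(\kappa)$ that is ramified only above $p$ and at finitely many silent primes.
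\end{lemma}

\begin{proof}
Let $\Pi$ be the set of primes above $p$. By class field theory, $H^1(K_\Pi/K,\Z/p)$ has dimension $[K:\Q]$. So $H^2(K_\Pi/K,\Z/p)=0$ by the Euler characteristic formula. It follows that $H^2(K_\Pi/K,\Z_p(\kappa))=0$, and that $H^1(K_\Pi/K,\Z_p(\kappa))$ surjects onto $H^1(K_\Pi/K,\Z/p)$.

If $Nv\equiv1\bmod p$, then $\Z_p(\kappa)$ is $\Z_p(1)$ locally at $v$. So, for a finite set $Q$ of such primes, the residue maps give an exact sequence
$$
  0\to H^1(K_\Pi/K,\Z_p(\kappa))\to H^1(K_{\Pi\cup Q}/K,\Z_p(\kappa))\to\bigoplus_{v\in Q}\Z_p\to0,
$$
and similarly for $\Z/p$. Taking $Q=\{\fl\}$ gives the first claim, and comparing the two sequences gives the second.
\end{proof}

The next proposition passes from first order control to arbitrary precision.

\begin{proposition}\label{step}
Let $\chi$ be admissible, $n\ge1$ and $z=[p^{n-1}]\in R_n$. Suppose $h^*\in R_n$ lifts a multiplier $\bar h$ of $\chi\bmod p^{n-1}$. Then for every $r$ there is an admissible $\chi'\equiv\chi\bmod p^{n-1}$, and a multiplier $h'$ of $\chi'\bmod p^n$ that lifts $\bar h$, such that
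$$
  h'\equiv z^ih^*\bmod p^r\qquad\text{for some }i.
$$
\end{proposition}

\begin{proof}
Lift $\bar h$ to a multiplier $h$ of $\chi\bmod p^n$, so that $h^*-h\in(z-1)R_n$. Let $\fb\subset R_n$ be the augmentation ideal. Note that
$$
  p(z-1)\in(z-1)^2R_n,\qquad (z-1)^p\in pR_n.
$$
So $(z-1)R_n/(z-1)\fb$ is cyclic of order at most $p$, generated by $(z-1)h^*$. Multiplying $h^*$ by a power of $z$, we may therefore assume that $h^*-h\in(z-1)\fb$. Choose $k$ with $(z-1)^{k+1}\in p^rR_n$, and consider the finite filtered group
$$
  C=C_1\supset\cdots\supset C_{k+1}=0,\qquad C_i=(z-1)^i\fb/(z-1)^{k+1}\fb.
$$
Let $J$ and $\beta_I\in C_{|I|}/C_{|I|+1}$ be given by Lemma \ref{cube}. Choose $d_I\in\fb/p\fb$ so that $(z-1)^{|I|}d_I$ represents $\beta_I$.

Apply Theorem \ref{vary} successively for $j=1,\ldots,J$, with
$$
  D=\sum_{\max I=j}d_I\prod_{i\in I\setminus\{j\}}y_i .
$$
We obtain silent characters $\psi_1,\ldots,\psi_J$ and a multiplier of $(\chi,\psi_1,\ldots,\psi_J)$ of the form
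$$
  h+\sum_{\alpha\ne0}a_\alpha\,y_1^{\alpha_1}\cdots y_J^{\alpha_J},
  \qquad 0\le\alpha_j<p,\quad a_\alpha\in R_n.
$$
Here $a_\alpha\equiv d_I\bmod p$ when $\alpha$ is the indicator function of $I$. Moreover, all $a_\alpha$ lie in $\fb$, by Proposition \ref{mult}(3) and (4).

For $X\subset\{1,\ldots,J\}$ put $\psi_X=\sum_{j\in X}\psi_j$. The group $\Gamma$ fixes $z$, so by \ref{mult}(3) we may substitute $y_j=z-1$ for $j\in X$ and $y_j=0$ otherwise. This gives a multiplier $h_X$ of $\chi+p^{n-1}\psi_X\bmod p^n$ that lifts $\bar h$. Grouping the terms according to the support of $\alpha$, we get
$$
  h_X=h+\sum_{\emptyset\ne I\subset X}c_I,\qquad
  c_I\equiv(z-1)^{|I|}d_I\mod(z-1)^{|I|+1}\fb,
$$
with $c_I$ independent of $X$. By Lemma \ref{cube}, there is $X$ for which $h_X-h$ and $h^*-h$ agree in $C$. Then $h_X\equiv h^*\bmod p^r$. Lift $\psi_X$ to a cocycle $\tilde\psi$ by Lemma \ref{lift}, and take $\chi'=\chi+p^{n-1}\tilde\psi$ and $h'=h_X$.
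\end{proof}

\begin{theorem}\label{tower}
There is a continuous cocycle $\chi:G_K\to H$ such that, for every $n\ge0$, the cocycle $\chi\bmod p^n$ is the reduction of an admissible one and has a multiplier of type $(b_0,\ldots,b_n)$.
\end{theorem}

\begin{proof}
Start with any admissible $\chi_0$. For $n=0$ the multiplier is $h_0=\varphi'(\Frob_\fl)^{-1}$, which has type $(0)$ by the choice of $\fl$. Lemma \ref{target} and Proposition \ref{step} now give admissible cocycles $\chi_n\equiv\chi_{n-1}\bmod p^{n-1}$, such that $\chi_n\bmod p^n$ has a multiplier of type $(b_0,\ldots,b_n)$. Let $\chi=\lim\chi_n$.
\end{proof}

\section{Tate--Shafarevich groups and class numbers}\label{s:final}

Let $\chi$ be as in Theorem \ref{tower}. The homomorphism $(\chi,\kappa):G_K\to G$ is already surjective on $G_{K_\fl}$, and so it cuts out a $G$-tower $K_\infty/K$. There is one prime of $K_n$ above $\fl$, and it has residue degree $p^n$.

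Write $W=T\otimes\Q_p/\Z_p$. Let $S_n$ be the group of classes in $H^1(K_\Sigma/K_n,W)$ that vanish at the primes above $\fq$, for any $\Sigma$ with $K_n\subset K_\Sigma$. Put $S_\infty=\varinjlim S_n$.

\begin{lemma}\label{relaxed}
The group $S_n$ has order $p^{e_n+n+1}$, and the dual of $S_\infty$ is free of rank $1$ over $\Z_p[[H]]$.
\end{lemma}

\begin{proof}
By Shapiro's lemma and Proposition \ref{mult}(1), $S_n$ is the kernel of $h\gamma-1$ on $(\Q_p/\Z_p)[G/G_n]$, where $h$ is any multiplier of $\chi\bmod p^n$. Its order is given by Proposition \ref{order}.

Similarly, $S_\infty$ is the direct limit of $S(K^c,N)$ over the finite submodules $N$ of the module of continuous functions $H\to\Q_p/\Z_p$. Choose the bases $\xi$ compatibly for all $H/p^nH$. Then $\iota$ identifies $S_\infty$ with this module of functions, whose dual is $\Z_p[[H]]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{isha}]
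The Kummer image in $H^1(K_{n,w},W)$ is zero for $w\nmid\fp$. It is everything for $w|\fp$, by Lemma \ref{basic}(4). At primes outside $\Sigma$, unramified classes in $H^1(K_{n,w},W)$ are trivial. So we have an exact sequence
\begin{equation}\label{pt}
  0\longrightarrow\Sel_{\fp^\infty}(E/K_n)\longrightarrow S_n\longrightarrow H^1(K_{n,\fl},W).
\end{equation}
In particular $\Sel_{\fp^\infty}(E/K_n)$ is finite, and so is $E(K_n)$.

The modules $E[\fp^k]$ and $E[\bar\fp^k]$ are Cartier dual, and neither has points over $K_n$. By Wiles' formula and \eqref{schaefer}, the quotient $|\Sel_{\fp^k}(E/K_n)|/|\Sel_{\bar\fp^k}(E/K_n)|$ is the product of $p^{k[K_n:K]}$ from the primes above $\fp$, and of $p^{-k}$ from each of the $[K_n:K]$ complex places. So it is $1$ for every $k$. Hence $\Sel_{\bar\fp^\infty}(E/K_n)$ is finite, of the same order as $\Sel_{\fp^\infty}(E/K_n)$.

It follows that $\varprojlim_k\Sel_{\bar\fp^k}(E/K_n)=0$, so the last map in \eqref{pt} is onto by Poitou--Tate duality. Its target is dual to $E(K_{n,\fl})[\bar\fp^\infty]$. This has order $p^{n+1}$, since $\varphi'(\Frob_\fl)\equiv1+p\bmod p^2$. By Lemma \ref{relaxed},
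$$
  |\Sha(E/K_n)[p^\infty]|=|\Sel_{\fp^\infty}(E/K_n)|^2=p^{2e_n}.
$$

Finally, the absolute Galois group of $K_{\infty,\fl}$ has order prime to $p$. So \eqref{pt} gives $\Sel_{\fp^\infty}(E/K_\infty)=S_\infty$, whose dual is free of rank $1$ over $\Z_p[[H]]$. The proof of this freeness used only that $\fl$ is inert in $K^c$ and that $\bar\varphi(\Frob_\fl)=\bar\varphi'(\Frob_\fl)=1$. These conditions and the notion of a silent prime are symmetric in $\fp$ and $\bar\fp$. So the same holds for $\bar\fp$, which proves (1).
\end{proof}

\begin{example}\label{congruent}
Let $E:y^2=x^3-x$, $K=\Q(i)$ and $p\equiv1\bmod4$. The number $|\tilde E(\F_p)|$ is a multiple of $4$ and is less than $4p$, so it is prime to $p$. The group $E(K)$ is a finite $2$-group, and $\Sha(E/K)[p]=0$ by Rubin's theorem \cite{Rub}. So Theorem \ref{isha} applies.
\end{example}

\begin{proof}[Proof of Theorem \ref{iclass}]
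The fields $K_n$ are Galois of odd degree over $\Q$, so they are totally real. At the primes above $\Sigma\setminus\{\fl\}$, a class with values in $W$ is unramified if and only if it is trivial, by Lemma \ref{basic}(1) and the definition of a silent prime. So $S_n$ is dual to the minus part of the $p$-primary ray class group of $FK_n$, with modulus the product of the two primes above $\fl$.

The field $FK_n$ does not contain $\mu_p$, so $\mathcal O_{FK_n}^\times\otimes\Z_p$ has trivial minus part. The two residue fields have $\fl^{p^n}$ elements, and they are interchanged by complex conjugation. Hence the minus part of the ray class group is an extension of $\Cl(FK_n)[p^\infty]^-$ by a cyclic group of order $p^{n+1}$, and $\ord_p h^-(FK_n)=e_n$ by Lemma \ref{relaxed}. Over $K_\infty$ every class becomes trivial at $\fl$, so $\varprojlim\Cl(FK_n)[p^\infty]^-$ is the dual of $S_\infty$.
\end{proof}

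\begin{remark}
The kernel of $h\gamma-1$ on $\F_p[G/G_n]$ has dimension at most $p^n$, so $\dim\Sha(E/K_n)[p]\le2p^n$. Thus the growth in Table 1 comes from elements of very large order. This is why it is not seen by truncated formulae such as that of \cite{Per}.
\end{remark}

\appendix
\section{Polynomial maps on a cube}\label{s:cube}

The proof of the following lemma is the Cauchy--Schwarz argument that Babai, Nisan and Szegedy \cite{BNS} use for the generalised inner product.

\begin{lemma}\label{cube}
Let $C=C_1\supset\cdots\supset C_{k+1}=0$ be a filtered finite abelian group, with $C_i=0$ for $i>k$. There are an integer $J$ and cosets $\beta_I\in C_{|I|}/C_{|I|+1}$, indexed by the non-empty subsets $I$ of $\{1,\ldots,J\}$, with the following property. For every choice of representatives $c_I\in\beta_I$, the map
$$
  \Phi:\{\text{subsets of }\{1,\ldots,J\}\}\longrightarrow C,\qquad
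  \Phi(X)=\sum_{\emptyset\ne I\subset X}c_I
$$
is surjective.
\end{lemma}

\begin{proof}
Let $t$ be large. For every $i\le k$ and every $\beta\in C_i/C_{i+1}$, take $t$ sets $I$ of size $i$ and put $\beta_I=\beta$ for them. Choose all these sets to be disjoint, with union $\{1,\ldots,J\}$, and let $\beta_I=0$ for all other $I$. By Fourier inversion, it suffices to show that the average of $\eta(\Phi(X))$ has absolute value less than $1/|C|$ for every non-trivial character $\eta:C\to\mathbb C^\times$.

Let $i$ be maximal with $\eta(C_i)\ne1$, and pick $\beta\in C_i/C_{i+1}$ with $\omega=\eta(\beta)\ne1$. Encode $X$ by variables in $\{0,1\}$. Arrange those that belong to the $t$ sets for $(i,\beta)$ in an $i\times t$ array $(x_{a,s})$, one set to a column, and fix all the other variables. As a function of the array, $\eta(\Phi)$ is the product of
$$
  \omega^{\sum_s\prod_a x_{a,s}}
$$
and of functions of modulus $1$, each of which is independent of some row. Indeed, a set $I$ that meets every row has $\eta(c_I)=1$ unless it is a column.

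Applying the Cauchy--Schwarz inequality once for each row removes these other functions. It bounds the $2^i$th power of the absolute value of the average by the average of
$$
  \omega^{\sum_s\prod_a(x_{a,s}-x'_{a,s})}
$$
over pairs of arrays $x,x'$. This equals $\bigl(1-2^{-i}(1-\operatorname{Re}\omega)\bigr)^t$, which tends to $0$ as $t\to\infty$.
\end{proof}

\end{document}
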